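\documentclass[10pt]{iopart}
\usepackage{iopams}

\eqnobysec

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\prob}{\mathop{\rm Prob}\nolimits}
\newcommand{\dd}{{\rm d}}
\newcommand{\ex}{{\rm e}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm od}}
\newcommand{\td}{{\rm td}}
\renewcommand{\th}{{\theta}}
\renewcommand{\l}{\ell}
\newcommand{\taum}{\langle\tau\rangle}

\begin{document}

\title[Correlations of the TIDSI model on a ring]{Exact correlation function of the truncated inverse distance squared Ising model on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amplitude of the cusp in the critical correlation function of the periodic truncated inverse distance squared Ising chain was the subject of a Comment by Godr\`eche 2021 \textit{J.~Phys.~A} {\bf 54} 038001 on a paper by Barma, Majumdar and Mukamel.
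We compute this correlation function exactly, for every size, separation and fugacity, and prove its asymptotic form throughout the critical window, for every tail index $\th>0$.
For $\th<1$ the critical amplitude is smaller than both published values.
The value given in the Comment is exact for a different ensemble, in which configurations are weighted by their number of domain walls.
The ring itself, when it is not fully ordered, is asymptotically a free renewal process closed on itself.
\end{abstract}

\section{Introduction}

References \cite{bmm,comment,reply} discuss the spin-spin correlation function of the truncated inverse distance squared Ising (\textsc{tidsi}) model \cite{bar1,bar2} with periodic boundary conditions.
In this model the long-range coupling acts only inside domains of parallel spins, so the Boltzmann weight factorises.
On a ring of $L$ spins $\sigma_i=\pm1$, a configuration with $N\ge2$ domain walls and domains of sizes $\l_1,\dots,\l_N$ has probability
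\beq\label{eq:P}
P(\sigma)=\frac{w^Nf(\l_1)\dots f(\l_N)}{Z(L)}.
\eeq
Each of the two fully ordered configurations ($N=0$) has probability $\Omega_L/Z(L)$.
The weight $\Omega_L$ tends to a constant $\Omega\ge0$, which is fixed by the Hamiltonian (see section \ref{sec:class}).
The reduced fugacity $w$ equals 1 at criticality, and $f$ is a probability distribution on $\l=1,2,\dots$, with
\beq\label{eq:tail}
f(\l)>0,\qquad f(\l)\approx\frac{c}{\l^{1+\th}}\quad(\l\to\infty),\qquad \th>0.
\eeq
Its mean, when finite, is denoted by $\taum$.
The sign $\approx$ always means that the ratio of the two sides tends to 1.

The quantity of interest is $G(r|L)=\mean{\sigma_0\sigma_r}$.
For $w=1$, $\th<1$ and $1\ll r\ll L$ it has a cusp,
\beq\label{eq:cusp}
1-G(r|L)\approx A\Big(\frac{r}{L}\Big)^{1-\th},
\eeq
for which two amplitudes have been proposed:
\beq\label{eq:old}
A_{\rm IIA}=\frac{1}{\th},\qquad
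A_\td=\frac{\sin\pi\th}{\pi(1-\th)}\frac{\Gamma(\th)^2}{\Gamma(2\th)}.
\eeq
The first comes from the independent interval approximation (IIA) used in \cite{bmm}.
The Comment \cite{comment} criticised this method and obtained the second by averaging the correlation function of a tied-down renewal process \cite{wendel2} over the position of the first spin.
The Reply \cite{reply} argued that only the exponent matters for the physics.
Godr\`eche later found the full scaling function of the probability of an empty interval, for free and tied-down processes at $w=1$, and discussed the ring geometry in that framework \cite{buffon}.
Sadhukhan, Barma and Nandi simulated the periodic spin chain and observed an effective cusp exponent which drifts near the critical point \cite{sbn}.

The aim of the present work is to solve the periodic problem directly.
We obtain an exact expression of $G(r|L)$, equation (\ref{eq:exact}), and deduce its asymptotic form for all separations and all $\th>0$, in the whole finite-size window around $w=1$.
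One consequence is that the amplitude in (\ref{eq:cusp}) is
\beq\label{eq:A}
A=\frac{\sin\pi\th}{\pi(1-\th)(2\Omega+\th)}.
\eeq
This is strictly smaller than both values (\ref{eq:old}), for every $0<\th<1$ and every $\Omega\ge0$.
For $\th=1/2$ both of them equal 2, whereas $A=4/\pi$ if $\Omega=0$ and $A=4/(5\pi)$ if $\Omega=1$.
We also solve the ensemble of \cite{comment} in the same window, and identify the full spin distribution of the ring.
We begin by explaining why these two ensembles differ.

\section{The class of periodic domain models}
\label{sec:class}

On the ring, with $\sigma_{i+L}=\sigma_i$, the \textsc{tidsi} Hamiltonian reads
\beq\label{eq:H}
\fl H=-J_0\sum_{i=1}^L\sigma_i\sigma_{i+1}-\sum_{i=1}^L\sum_{r\ge1}J(r)\,{\bf 1}(\sigma_i=\sigma_{i+1}=\dots=\sigma_{i+r}),
\eeq
where $J(r)=C/r^2+O(r^{-3})$ and $\beta C>1$.
Measure energies from the ordered state.
A wall costs $2J_0$, and $\min(r,\l)$ sites of a domain of size $\l$ lose the coupling $J(r)$.
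This gives (\ref{eq:P}), with
\[
wf(\l)=\exp\Big(-2\beta J_0-\beta\sum_{r\ge1}\min(r,\l)J(r)\Big).
\]
The sum equals $C\ln\l+{\rm const}+o(1)$, so (\ref{eq:tail}) holds with $\th=\beta C-1$.
The choice $f(\l)=\l^{-1-\th}/\zeta(1+\th)$ of \cite{bmm,comment} belongs to the same class.

The weight of the ordered states depends on how the coupling is allowed to wind around the ring.
\begin{enumerate}
\item If all $r\ge1$ are kept in (\ref{eq:H}), then $\Omega_L=\Omega=1$.
\item If only $r<L$ are kept, the other configurations are unaffected, and $\Omega_L=\exp(-\beta L\sum_{r\ge L}J(r))$. Hence $\Omega=\ex^{-1-\th}$.
\item If the ordered ring is given the long-range energy of an ordinary domain of size $L$, as in equation (7) of \cite{sbn}, then $\Omega_L=O(L^{-1-\th})$ and $\Omega=0$.
\end{enumerate}
We leave $\Omega$ arbitrary in order to cover these three cases.

The prescription of \cite{comment} is different.
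One draws a tied-down sequence $\l_1,\dots,\l_n$, of sum $L$, with weight $w^nf(\l_1)\dots f(\l_n)$, where $n$ must be even for the spins to alternate around the ring.
One then lays it on the ring from a uniformly chosen bond, with a random first sign.
A spin configuration with $N$ walls is produced in exactly $N$ ways, since any of its walls can be the starting bond.
The resulting distribution is therefore
\beq\label{eq:bias}
P_\td(\sigma)=\frac{N(\sigma)}{\mean{N}}\,P(\sigma).
\eeq
It is translation invariant, but it describes a ring with one marked wall and is not the Boltzmann distribution of (\ref{eq:H}).
We shall see that for $\th<1$ the factor $N$ changes the scaling limit, even when $\Omega=0$.

\section{The correlation function on the ring}

\subsection{Exact expression}
\label{sec:exact}

Let $\tilde f(z)=\sum_\l f(\l)z^\l$, and define three sequences by
\beq\label{eq:uv}
\fl\sum_{n\ge0}u_w(n)z^n=\frac{1}{1-w\tilde f(z)},\qquad
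\sum_{n\ge0}v_w(n)z^n=\frac{1}{1+w\tilde f(z)},\qquad \psi_w=-4v_w.
\eeq
The subscript is dropped when $w=1$.
The total weights of the ways of filling $n$ sites with an even or an odd number of domains are $u^\ev=(u_w+v_w)/2$ and $u^\od=(u_w-v_w)/2$.

If $N>0$, the domain containing site 0 has some size $k<L$, with $k$ possible positions and two possible signs.
The remaining sites hold an odd number of domains.
Thus
\beq\label{eq:Z}
\fl Z(L)=2\Omega_L+Z_0(L),\qquad Z_0(L)=w\sum_{k=1}^{L-1}kf(k)\,[u_w(L-k)-v_w(L-k)].
\eeq
The correlation function is given, for all $w>0$, $L\ge2$ and $0\le r\le L$, by
\beq\label{eq:exact}
\fl G(r|L)=1-\frac{S(r|L)}{Z(L)},\qquad
S(r|L)=\sum_{k=1}^{L-1}\min(r,L-r,k,L-k)\,\psi_w(k)\,u_w(L-k).
\eeq

To prove this we take second differences, as in the usual derivation of Porod's law.
With $\eta_i=(\sigma_{i+1}-\sigma_i)/2$, translation invariance gives
\[
G(r+1|L)-2G(r|L)+G(r-1|L)=-4\mean{\eta_0\eta_r}.
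\]
Let $1\le r\le L-1$.
The product $\eta_0\eta_r$ vanishes unless both bonds carry a wall.
It then equals $(-1)^j$, where $j$ is the number of domains on the sites $1,\dots,r$.
The number of domains on the other arc has the parity of $j$.
Counting the two global signs, we get
\begin{eqnarray*}
Z(L)\mean{\eta_0\eta_r}&=&2u^\ev(r)u^\ev(L-r)-2u^\od(r)u^\od(L-r)\\
&=&v_w(r)u_w(L-r)+v_w(L-r)u_w(r).
\end{eqnarray*}
Now the function $r\mapsto\min(r,L-r,k,L-k)$ vanishes at $r=0$ and $r=L$, and its second difference is $-\delta_{r,k}-\delta_{r,L-k}$.
Hence $Z(1-G)$ and $S$ have the same second difference, and both vanish at $r=0$ and $r=L$.
They are therefore equal.

\subsection{Correlation function in the critical window}
\label{sec:results}

Under (\ref{eq:tail}), the renewal theorems of Doney \cite[Theorem B]{doney}, Erickson \cite{erickson} and Erd\H{o}s, Feller and Pollard \cite{efp} state respectively that
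\beq\label{eq:renewal}
u(n)\approx\left\{
\begin{array}{ll}
\displaystyle\frac{\th\sin\pi\th}{\pi c}\,n^{\th-1} & (\th<1),\\[8pt]
1/(c\ln n) & (\th=1),\\[2pt]
1/\taum & (\th>1).
\end{array}\right.
\eeq
We measure the distance to the critical point by
\beq\label{eq:t}
t=\Gamma(\kappa)\,L\,u(L)\,(w-1),\qquad \kappa=\min(\th,1).
\eeq
The critical window is the limit $L\to\infty$ with $t$ bounded.
All the statements below are uniform for $t$ in a bounded interval, and are proved in section \ref{sec:deriv}.
They involve the Mittag-Leffler functions
\[
\fl E_\kappa(t)=\sum_{j\ge0}\frac{t^j}{\Gamma(1+j\kappa)},\qquad
E_{\kappa,\kappa}(t)=\sum_{j\ge0}\frac{t^j}{\Gamma(\kappa+j\kappa)}=\kappa E_\kappa'(t).
\]
Both equal $\ex^t$ when $\kappa=1$.
Both are positive on the real axis, because $E_\kappa(-x)$ is completely monotonic \cite{pollard}.

The partition function obeys
\beq\label{eq:Zlim}
Z(L)\approx2\Omega+\kappa E_\kappa(t).
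\eeq
In particular the critical ring is fully ordered with limiting probability $2\Omega/(2\Omega+\kappa)$.
At fixed $r$, and for every $\th$,
\beq\label{eq:micro}
\fl 1-G(r|L)=\frac{\mean{N}}{L}\,[D(r)+o(1)],\qquad
\frac{\mean{N}}{L}\approx\frac{\Gamma(\kappa)E_{\kappa,\kappa}(t)}{2\Omega+\kappa E_\kappa(t)}\,u(L),
\eeq
where $D(r)=\sum_{k\ge1}\min(r,k)\psi(k)$.
For larger separations we may assume $r\le L/2$, by symmetry.
There are three cases.

\medskip\noindent
\textbf{1. $\th<1$}

As $r\to\infty$, uniformly in $L\ge2r$,
\beq\label{eq:main}
1-G(r|L)\approx\frac{\Phi(r/L,t)}{2\Omega+\th E_\th(t)},
\eeq
with the universal scaling function
\beq\label{eq:Phi}
\fl\Phi(\rho,t)=\frac{\th}{\Gamma(1-\th)}\int_0^1\dd x\,\frac{\min(\rho,x,1-x)}{x^{1+\th}(1-x)^{1-\th}}\,E_{\th,\th}\big(t(1-x)^\th\big).
\eeq
The statement concerns the relative error on $1-G$, so it covers $1\ll r\ll L$ as well as $r\sim L$.
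At small $\rho$,
\beq\label{eq:small}
\Phi(\rho,t)=E_{\th,\th}(t)\Big(\frac{\rho^{1-\th}}{\Gamma(2-\th)}-t\rho\Big)+O(\rho^{1+\th}+\rho^{2-\th}).
\eeq
At criticality (\ref{eq:main}) reduces to
\beq\label{eq:crit}
\fl 1-G(r|L)\approx\frac{\sin\pi\th}{\pi(2\Omega+\th)}\int_0^{r/L}\dd x\left[\Big(\frac{1-x}{x}\Big)^\th-\Big(\frac{x}{1-x}\Big)^\th\right],
\eeq
which implies (\ref{eq:A}).
For $\th=1/2$ the right side is $4\sqrt{\rho(1-\rho)}/[\pi(1+4\Omega)]$, with $\rho=r/L$.

\medskip\noindent
\textbf{2. $\th=1$}

As $r\to\infty$, uniformly in $L\ge2r$,
\beq\label{eq:marg}
1-G(r|L)\approx\frac{\ex^t}{2\Omega+\ex^t}\,\frac{\ln r}{\ln L}.
\eeq
The scaling variable is now $\ln r/\ln L$, and there is no cusp in $r/L$.

\medskip\noindent
\textbf{3. $\th>1$}

As $L\to\infty$, uniformly in $r\le L/2$,
\beq\label{eq:first}
G(r|L)=\frac{2\Omega+\ex^t\,G_\infty(r)}{2\Omega+\ex^t}+o(1),\qquad G_\infty(r)=1-\frac{D(r)}{\taum}.
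\eeq
At large $r$, $G_\infty(r)\approx c\,r^{1-\th}/[\th(\th-1)\taum]$, which is the known stationary decay \cite{gl2001,bmm}.

\section{Derivation of (\ref{eq:Zlim})--(\ref{eq:first})}
\label{sec:deriv}

In this section $t$ is allowed to be complex, with $|t|\le T$, as will be needed in section \ref{sec:td}.
Note that $w\to1$, since $Lu(L)\to\infty$.
The letter $K$ denotes constants which depend only on $f$ and $T$ and may change from line to line.
To prove that an estimate is uniform, it suffices to prove it along sequences for which $t$ and ratios such as $r/L$ converge, and we do so without further mention.

\subsection{Estimates of $\psi_w$ and $u_w$}

The first estimate is that, for $w$ in a complex neighbourhood of 1 and $k\ge1$,
\beq\label{eq:psi}
|\psi_w(k)-\psi(k)|\le\frac{K|w-1|}{k^{1+\th}},\qquad \psi(k)\approx\frac{c}{k^{1+\th}}\quad(k\to\infty).
\eeq
We use a theorem of Chover, Ney and Wainger \cite[Theorem 1]{cnw}.
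For $f$ obeying (\ref{eq:tail}), it states that if $\phi$ is analytic in a neighbourhood of $\{\tilde f(z):|z|\le1\}$, then the $k$th coefficient of $\phi(\tilde f(z))$, divided by $f(k)$, tends to $\phi'(1)$.
The choice $\phi(x)=1/(1+x)$ is admissible, because $\tilde f(z)=-1$ with $|z|\le1$ would require both $z=-1$ and $z^2=-1$.
Since $\phi'(1)=-1/4$, the second part of (\ref{eq:psi}) follows.

For the first part, let $\|a\|=\sup_{n\ge0}(1+n)^{1+\th}|a(n)|$.
Splitting a convolution at $n/2$ shows that $\|a*b\|\le K\|a\|\,\|b\|$.
Both $f$ and $v$ have a finite norm, and (\ref{eq:uv}) gives
\[
v_w=\sum_{j\ge0}(1-w)^j\,v*(f*v)^{*j}.
\]
Hence $\|v_w-v\|\le K|w-1|$ for $w$ close to 1, as claimed.

The second estimate concerns $u_w$.
Set $\gamma=\kappa/2$.
For large $L$,
\beqa
\fl|u_w(n)|\le K\,u(L)\Big(\frac{n+1}{L}\Big)^{\gamma-1}\qquad(0\le n\le L),\label{eq:ubound}\\
\fl\frac{u_w(n)}{\Gamma(\kappa)u(L)}\to q(x)=x^{\kappa-1}E_{\kappa,\kappa}(tx^\kappa)\qquad(n\le L,\ n/L\to x>0).\label{eq:ulim}
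\eeqa
For $\th<1$ and real $t$, the limit (\ref{eq:ulim}) is known from the theory of pinning models \cite{sohier,ctt,gomez}.
We give a proof, based on the usual expansion in powers of $w-1$, which covers all the cases needed here.

Writing $1-w\tilde f=w(1-\tilde f)-(w-1)$ and expanding near $z=0$, we have
\beq\label{eq:series}
u_w=\sum_{j\ge0}\frac{(w-1)^j}{w^{j+1}}\,u^{*(j+1)}.
\eeq
Let $b_\alpha(n)=\Gamma(n+\alpha)/(\Gamma(\alpha)\,n!)$ be the coefficients of $(1-z)^{-\alpha}$.
They satisfy $b_\alpha*b_{\alpha'}=b_{\alpha+\alpha'}$, and $b_\gamma(n)$ is of order $(n+1)^{\gamma-1}$.
Put $M=L^{1-\gamma}u(L)$.
Since $\gamma<\kappa$, (\ref{eq:renewal}) implies $u(n)\le KMb_\gamma(n)$ for $n\le L$.
Therefore, with $\alpha=(j+1)\gamma$,
\beq\label{eq:conv}
\fl u^{*(j+1)}(n)\le(KM)^{j+1}b_\alpha(n)\le(KM)^{j+1}b_\gamma(n)\,\frac{\Gamma(\gamma)}{\Gamma(\alpha)}\,(L+\alpha)^{j\gamma},
\eeq
where the last step uses $(\ln\Gamma)'(x)<\ln x$.
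We have $|w-1|M\le KL^{-\gamma}$ by (\ref{eq:t}), and $\alpha^{j\gamma}\le K^{j+1}\Gamma(\alpha)$ by Stirling's formula.
The modulus of the $j$th term of (\ref{eq:series}) is thus at most
\[
Mb_\gamma(n)\,K^{j+1}\Big(\frac{1}{\Gamma((j+1)\gamma)}+L^{-j\gamma}\Big).
\]
For large $L$, the factor multiplying $Mb_\gamma(n)$ is bounded by a summable sequence independent of $L$.
This proves (\ref{eq:ubound}), and allows the limit in (\ref{eq:series}) to be taken term by term.
Finally, when $n/L\to x>0$,
\[
\frac{u^{*(j+1)}(n)}{L^ju(L)^{j+1}}\to\frac{\Gamma(\kappa)^{j+1}}{\Gamma((j+1)\kappa)}\,x^{(j+1)\kappa-1}.
\]
For $j=0$ this follows from (\ref{eq:renewal}).
Each further convolution is a Riemann sum for a beta integral, whose two ends are controlled by (\ref{eq:conv}).
Summing over $j$ gives (\ref{eq:ulim}).

\subsection{Evaluation of the sums}

By (\ref{eq:psi}), $|v_w|$ is bounded by a fixed summable sequence, while $kf(k)\to0$.
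The term in $v_w$ in (\ref{eq:Z}) therefore tends to zero:
\beq\label{eq:Z0}
Z_0(L)=w\sum_{k=1}^{L-1}kf(k)\,u_w(L-k)+o(1).
\eeq
Moreover (\ref{eq:ubound}) gives $\sum_{n\le L}|u_w(n)|\le KLu(L)$.
The terms $k>L/2$ of $S(r|L)$ thus add up to at most $KrL^{-\th}u(L)$ in modulus.

At fixed $r$, dominated convergence in the terms $k\le L/2$ then yields
\[
S(r|L)/u(L)\to\Gamma(\kappa)E_{\kappa,\kappa}(t)D(r).
\]
We have $D(1)=2$, because $\sum_{k\ge0}v(k)=1/2$ and $v(0)=1$, and also $1-G(1|L)=2\mean{N}/L$.
So (\ref{eq:micro}) will follow from (\ref{eq:Zlim}), which we now prove along with the other results.

\medskip\noindent
\textbf{1. $\th<1$}

Here (\ref{eq:renewal}) reads $c\,\Gamma(\th)L^{1-\th}u(L)\to\th/\Gamma(1-\th)$.
With $x=k/L$, the terms of (\ref{eq:Z0}) and of $S(r|L)$ are bounded by $KL^{-1}x^{-\th}(1-x)^{\gamma-1}$, which is integrable at both ends.
By (\ref{eq:psi}) and (\ref{eq:ulim}), both sums converge as Riemann sums.
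The first gives
\[
Z_0(L)\to\frac{\th}{\Gamma(1-\th)}\int_0^1\dd x\,x^{-\th}q(1-x)=\th E_\th(t),
\]
by termwise integration.
The second gives $S(r|L)\to\Phi(\rho,t)$ if $r/L\to\rho>0$.

Suppose next that $r\to\infty$ and $r/L\to0$.
The terms $k>L/2$ contribute $O(r/L)$.
In the other terms put $k=ry$.
Divided by $r^{-\th}u(L)$, they are bounded by $K\min(1,y)y^{-1-\th}$, and they tend to $c\,\Gamma(\th)E_{\th,\th}(t)\min(1,y)y^{-1-\th}$.
Since $\int_0^\infty\dd y\,\min(1,y)y^{-1-\th}=1/[\th(1-\th)]$, we find
\beq\label{eq:Ssmall}
\frac{S(r|L)}{(r/L)^{1-\th}}\to\frac{E_{\th,\th}(t)}{\Gamma(2-\th)}.
\eeq

We turn to the function $\Phi$.
It vanishes at $\rho=0$, and
\beq\label{eq:dPhi}
\partial_\rho\Phi=\frac{\th}{\Gamma(1-\th)}\int_\rho^{1-\rho}\dd x\,x^{-1-\th}q(1-x).
\eeq
At $t=0$ the integrand is the derivative of $-((1-x)/x)^\th/\Gamma(1+\th)$, which gives the integral in (\ref{eq:crit}).
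For general $t$, moving the upper limit to 1 costs $O(\rho^\th)$.
After subtracting $q(1)$ from $q(1-x)$, moving the lower limit to 0 costs $O(\rho^{1-\th})$.
We then use the continued beta integral
\[
\int_0^1\dd x\,\frac{(1-x)^{\alpha-1}-1}{x^{1+\th}}=\frac{1}{\th}+\frac{\Gamma(-\th)\Gamma(\alpha)}{\Gamma(\alpha-\th)}
\]
term by term, with $\alpha=(j+1)\th$, and obtain
\beq\label{eq:dsmall}
\partial_\rho\Phi=E_{\th,\th}(t)\Big(\frac{\rho^{-\th}}{\Gamma(1-\th)}-t\Big)+O(\rho^\th+\rho^{1-\th}).
\eeq
Integration gives (\ref{eq:small}), whose leading term matches (\ref{eq:Ssmall}).
The two regimes of $r/L$ therefore combine into
\beq\label{eq:unif}
\fl S(r|L)=\Phi(r/L,t)+o\big((r/L)^{1-\th}\big),\qquad Z_0(L)=\th E_\th(t)+o(1),
\eeq
as $r\to\infty$, uniformly in $L\ge2r$ and $|t|\le T$.
For real $t$, the ratio $\Phi(\rho,t)/\rho^{1-\th}$ extends to a continuous positive function on $[0,1/2]\times[-T,T]$.
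Hence (\ref{eq:unif}) implies (\ref{eq:Zlim}) and (\ref{eq:main}).

\medskip\noindent
\textbf{2. $\th\ge1$}

Both sums have the form $\sum_k\chi(k)u_w(L-k)$, where $\chi(k)$ is $wkf(k)$ or $\min(r,k,L-k)\psi_w(k)$.
In both cases $|\chi(k)|\le Kk^{-\th}$.
Fix $0<\epsilon<1/2$.
The terms $k>\epsilon L$ contribute at most $K\epsilon^{-\th}L^{1-\th}u(L)$.
In the other terms, (\ref{eq:ulim}) gives $u_w(L-k)=u(L)[\ex^t+O(\epsilon)+o(1)]$.

If $\th=1$, the sum of $\chi(k)$ over $k\le\epsilon L$ is asymptotic to $c\ln L$ in the first case and to $c\ln r$ in the second.
Indeed, in the second case the range $k\le2\epsilon r$ gives the logarithm, and the rest is bounded at fixed $\epsilon$.
The sums of $|\chi(k)|$ have the same order, and the terms $k>\epsilon L$ are negligible in comparison.
Letting $\epsilon\to0$ last, we get $Z_0\to\ex^t$ and $S=[\ex^t+o(1)]\ln r/\ln L$.
This proves (\ref{eq:Zlim}) and (\ref{eq:marg}).

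If $\th>1$, the bound on $\chi$ is summable.
The two sums over $k\le\epsilon L$ equal $\taum+o(1)$ and $D(r)+o(1)$, uniformly in $r$.
Thus $Z_0\to\ex^t$ and $S=\ex^tD(r)/\taum+o(1)$, which proves (\ref{eq:Zlim}) and (\ref{eq:first}).
Differentiating (\ref{eq:uv}) at $z=1$ gives $\sum_kk\psi(k)=\taum$.
Hence $G_\infty(r)=\sum_{k>r}(k-r)\psi(k)/\taum$, and its decay follows from (\ref{eq:psi}).

\subsection{Discussion}

Earlier treatments replace the correlation function by the probability that no wall separates the two spins \cite{bmm,comment,buffon}.
That step is not needed here.
The alternating sum over the number of walls is contained in $\psi$, which has the same tail as $f$.

For $\th>1$ and $\Omega=1$, the critical partition function tends to 3.
This agrees with the rule of Borgs and Koteck\'y \cite{bk}, according to which the coexisting phases of a periodic system carry equal weights.
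Here there are two ordered phases and a disordered one.
For $\th<1$ the configurations with walls carry only the weight $\th$.

For $\th<1$ the cusp exponent is $1-\th$ in the whole window.
However, (\ref{eq:small}) and (\ref{eq:dsmall}) give the local exponent
\[
\frac{\partial\ln\Phi}{\partial\ln\rho}=1-\th-\th\,\Gamma(2-\th)\,t\rho^\th+o(\rho^\th).
\]
It is lowered on the disordered side and raised on the ordered side, and the correction decays slowly when $\th$ is small.
This is the direction of the drift reported in \cite{sbn}, where $\th<0.18$.

\section{The role of tied-down and free renewal processes}

Throughout this section $\th<1$.

\subsection{The tied-down process}
\label{sec:td}

Weighting configurations by $N$, as in (\ref{eq:bias}), amounts to applying $w\partial_w$ to unnormalised sums.
Since $t$ is an affine function of $w$, we have exactly $1-G_\td=\partial_tS/\partial_tZ_0$.
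The estimates (\ref{eq:unif}) relate entire functions of $t$ and are uniform on discs, so by Cauchy's formula they can be differentiated.
This gives
\beq\label{eq:td}
1-G_\td(r|L)=\frac{\partial_t\Phi(r/L,t)}{E_{\th,\th}(t)}+o\big((r/L)^{1-\th}\big),
\eeq
as $r\to\infty$, uniformly in $L\ge2r$.
By (\ref{eq:small}), the cusp amplitude of this ensemble is
\[
\frac{E'_{\th,\th}(t)}{\Gamma(2-\th)E_{\th,\th}(t)}.
\]
At $t=0$ it equals $\Gamma(\th)/[\Gamma(2-\th)\Gamma(2\th)]=A_\td$.
Thus (\ref{eq:td}) proves the formula of \cite{comment} in its own ensemble, and extends it to all separations and to the critical window.
For $t=0$ and $\th=1/2$ it gives $G_\td\to(1-\sqrt\rho)^2+(1-\sqrt{1-\rho})^2$.
The two terms are the probabilities that either arc is empty, in agreement with the Brownian bridge case of \cite{buffon}.

The amplitude (\ref{eq:A}) is largest for $\Omega=0$, and even then
\[
\fl\frac{A_\td}{A}=\th\int_0^1\dd x\,[x(1-x)]^{\th-1}>1,\qquad
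\frac{A_{\rm IIA}}{A}=\frac{\pi(1-\th)}{\sin\pi\th}>1.
\]
These are the inequalities announced in the introduction.

The status of the IIA can now be settled.
For $1\ll r\ll L$, equations (\ref{eq:micro}), (\ref{eq:main}) and (\ref{eq:small}) give
\beq\label{eq:porod}
1-G(r|L)\approx\frac{\mean{N}}{L}\,\frac{c\,r^{1-\th}}{\th(1-\th)}.
\eeq
This is the IIA formula, with $L/\mean{N}$ as the mean domain size.
When $\Omega_L=0$, (\ref{eq:bias}) shows that $L/\mean{N}=L\mean{1/N}_\td$, which is the mean tied-down interval $\taum^\star$ of \cite{comment,wendel1}.
The Comment \cite{comment} corrected the value of $\taum^\star$ used in \cite{bmm} and noted that the IIA would then give $\sin\pi\th/[\pi\th(1-\th)]$, but rejected this amplitude.
According to (\ref{eq:A}), it is the exact one for the ring with $\Omega=0$.

\subsection{The free process}

Let $\bar F(k)=\sum_{\l\ge k}f(\l)$.
Consider sequences $(\l_1,\dots,\l_n,k)$ of positive integers with sum $L$ and $n$ odd, distributed according to
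\beq\label{eq:Q}
\fl Q(\l_1,\dots,\l_n,k)=\frac{w^nf(\l_1)\dots f(\l_n)\bar F(k)}{Y},\qquad Y=\sum_{k=1}^{L-1}\bar F(k)\,u^\od(L-k).
\eeq
For $w=1$ this is a free renewal process observed on $L$ sites, with an unfinished last interval $k$, and conditioned to have opposite spins at its two ends.
Close it into a ring, with a random sign and a uniform rotation.

\textit{In the critical window, the total variation distance between this distribution and the Boltzmann distribution (\ref{eq:P}), conditioned on $N>0$, tends to zero.}

For the proof, take a configuration of the ring with $N>0$.
Record the size $k$ of the domain containing site 0, and the sizes $\l_1,\dots,\l_n$ of the following ones.
By the counting which led to (\ref{eq:Z}), this sequence has a weight proportional to $w^nf(\l_1)\dots f(\l_n)\,kf(k)$.
Closing it as above gives back the conditioned Boltzmann distribution, which is invariant under rotations and spin reversal.
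It is therefore enough to compare the two laws of the sequence.
Their ratio is
\[
\frac{h(k)}{\mean{h}_Q},\qquad h(k)=\frac{kf(k)}{\th\bar F(k)}.
\]
By (\ref{eq:tail}), $h$ is bounded and tends to 1 as $k\to\infty$.
Since $Z_0=2w\th Y\mean{h}_Q$, (\ref{eq:unif}) shows that $Y$ stays bounded away from zero.
For fixed $k$, $u^\od(L-k)\to0$ by (\ref{eq:psi}) and (\ref{eq:ubound}).
So $k\to\infty$ in probability under $Q$, and $\mean{|h-1|}_Q\to0$, which completes the proof.

This result is related to the theorem of Pitman and Yor \cite{py} that the last interval of a free stable partition is a size-biased choice among all its intervals.
It is also consistent with the Mittag-Leffler law for the number of components of critical cyclic structures \cite{bkw}, and with the Poisson--Dirichlet limits of Gibbs partitions \cite{stufler}.
It explains why (\ref{eq:A}) at $\Omega=0$ coincides with the amplitude found in \cite{buffon} for a needle dropped on a free process.

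As an application we find the critical distribution of the magnetisation $m=L^{-1}\sum_i\sigma_i$.
For the unconditioned free process, $m$ has the limiting Lamperti density \cite{lamperti,gl2001}
\[
\fl\lambda_\th(m)=\frac{2\sin\pi\th}{\pi}\,\frac{(1-m^2)^{\th-1}}{(1+m)^{2\th}+(1-m)^{2\th}+2(1-m^2)^\th\cos\pi\th}.
\]
Conditioning on the parity of $n$ does not change this limit.
Indeed, deleting the first interval $\tau_1$ leaves the law of the process (with a random first sign) unchanged, and changes $m$ by at most $2\tau_1/L$.
It lowers $n$ by exactly 1, unless $\tau_1\ge L$ or a renewal falls in $[L,L+\tau_1-1]$.
For any $j<L$, this exception has probability at most $\prob(\tau_1>j)+u(L)+\dots+u(L+j-1)$, so its probability tends to zero.
Hence $\mean{(-1)^n\varphi(m)}\to0$ for every continuous $\varphi$.
On the critical ring, the distribution of $m$ therefore converges to
\beq\label{eq:magn}
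\frac{\Omega\,\delta(m-1)+\Omega\,\delta(m+1)+\th\,\lambda_\th(m)}{2\Omega+\th}.
\eeq

The second moment provides a check.
Averaging (\ref{eq:main}) over $r$, with the help of $2\int_0^{1/2}\dd\rho\,\min(\rho,x,1-x)=x(1-x)$, gives
\beq\label{eq:m2}
\mean{m^2}\to1-\frac{\th^2}{2\Omega+\th E_\th(t)}\sum_{j\ge0}\frac{(j+1)\,t^j}{\Gamma(2+j\th)}.
\eeq
For $t=0$ and $\Omega=0$ this is $1-\th$, the second moment of $\lambda_\th$ \cite{gl2001}.
The same average of (\ref{eq:td}) at $t=0$ gives $(1-\th)/(1+\th)$, the tied-down value found in \cite{wendel2}.

\section{Conclusion}

The correlation function of the periodic \textsc{tidsi} model is given at finite size by (\ref{eq:exact}), and in the critical window by (\ref{eq:micro}), (\ref{eq:main}), (\ref{eq:marg}) and (\ref{eq:first}).
For $\th<1$ its scaling form depends on the model only through the tail index and the weight $\Omega$ of the ordered states, and the critical cusp has the amplitude (\ref{eq:A}).
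Averaging a tied-down process over translations counts each spin configuration once for each of its walls, and leads instead to (\ref{eq:td}).
Apart from its two ordered states, the Boltzmann distribution on the ring is asymptotically that of the free process (\ref{eq:Q}), closed on itself.

\end{document}
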